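\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Syz}{\operatorname{Syz}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
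\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title{On the Jordan type of the Brenner--Monsky quartics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the number of Jordan blocks of every length for multiplication by a Brenner--Monsky quartic on $k[x,y,z]/(x^q,y^q,z^q)$, for all $q=2^n$ and all nonzero values of the parameter. These numbers are the subject of a conjecture of Adams, Sandstrom and Simpson. Truong and Yen recently found the total number of blocks of odd length and left the individual numbers open. As a first application, we find the Jordan type of the generic ternary quartic in characteristic two. This gives a sharp bound on the $F$-signature function of every ternary quartic. Secondly, we show that the $F$-signature function of a Brenner--Monsky quartic is a $2$-fractal. For an algebraic parameter it is locally affine off a null set, whose Hausdorff dimension we compute.
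\end{abstract}

\maketitle

\section{Introduction}

In what follows $k$ is a field of characteristic two, $S:=k[x,y,z]$ and $q:=2^n$. A nonconstant form $f\in S$ acts nilpotently on $S/(x^q,y^q,z^q)$. We write $b_{q,l}(f)$ for the number of its Jordan blocks of length $l$. To know these numbers is to know all of the colengths
\begin{equation}\label{eq:E}
E_q(f,j):=\dim_k S/(x^q,y^q,z^q,f^j)=\sum_l b_{q,l}(f)\min\{l,j\}.
\end{equation}
The case $j=1$ is the Hilbert--Kunz function of $S/(f)$. Flatness of Frobenius gives $E_{2q}(f,2j)=8E_q(f,j)$, and hence
\begin{equation}\label{eq:even}
2b_{2q,2l}(f)=8b_{q,l}(f)-b_{2q,2l-1}(f)-b_{2q,2l+1}(f).
\end{equation}
So the blocks of odd length determine all the others. Our main concern is the family
\[
g_a:=z^4+xyz^2+(x^3+y^3)z+ax^2y^2,\qquad 0\neq a\in k.
\]

\begin{question}\label{q}
What is $b_{q,l}(g_a)$ for odd $l$?
\end{question}

Monsky \cite{Mo} computed the Hilbert--Kunz function of $g_a$, which amounts to the case $l=1$. His computation is behind the failure of localization for tight closure \cite{BM}. Adams, Sandstrom and Simpson \cite[Conjecture 2.2]{ASS} conjectured an answer to Question \ref{q}. From it they derived a formula for the $F$-signature of $uv+g_a$, and so an infinite ascending chain of $F$-signatures. Truong and Yen \cite{TY} proved that formula by computing the sum $\sum_{l\text{ odd}}b_{q,l}(g_a)$. As they point out, their argument does not determine the individual terms.

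We answer Question \ref{q} for all $a$, $q$ and $l$. We follow the account of the conjecture given in \cite{TY}, and we have not compared our formula with the conjectured one term by term.

Every quartic lies in $(x^2,y^2,z^2)$. Thus $b_{2,1}=8$, and no block is longer than $q/2$. Put
\[
\Theta_0:=0,\qquad \Theta_{i+1}:=\Theta_i^2+a,\qquad\text{so that}\quad \Theta_i=a+a^2+\cdots+a^{2^{i-1}}.
\]

\begin{definition}
Let $w=w_1\cdots w_r$ be a word in the letters $0,1\in\FF_2$. Reading from the left, we call the position $i$ \emph{resonant} if $w_i=\Theta_{i+1}$ and the position $i-1$ is not resonant. There is no resonant position $0$.
\end{definition}

\begin{theorem}\label{main}
Let $n\geq2$ and let $l<q/2$ be odd. Let $w_1\cdots w_r$ be the binary expansion of $(l-1)/2$, written with $r=n-2$ digits and with the most significant digit first. If $w_{i+1}=w_i$ for some resonant position $i<r$, then $b_{q,l}(g_a)=0$. Otherwise, let $s$ be the number of resonant positions $i<r$. Then
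\[
b_{q,l}(g_a)=\begin{cases}40\cdot2^s&\text{if $r$ is resonant},\\ 24\cdot 2^s&\text{if $r$ is not resonant}.\end{cases}
\]
\end{theorem}

If $a$ is transcendental over $\FF_2$, no position is resonant and all of these numbers equal $24$. If $a$ is algebraic, they are unbounded as $q$ grows, and the proportion of them that vanish tends to one. They depend on the trace of $a$ as well as on its degree; see Corollary \ref{explicit}.

The paper is arranged as follows. Section 2 works with an arbitrary smooth plane curve in characteristic two. There we reduce the count of Jordan blocks to two operations on vector bundles: Frobenius pull-back and passage to syzygies. This is a three-variable version of the magnification and reflection rules of Monsky and Teixeira \cite{MT1}, combined with the syzygy bundle method of Brenner \cite{Br} and Trivedi \cite{Tr}. In Section 3 we find a line of bundles on the curve $g_a=0$ on which the two operations act by $\mu\mapsto\mu^2+a$ and $\mu\mapsto\mu+1$, with one exception. Section 4 treats the exception, and Section 5 proves Theorem \ref{main}.

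For the applications, let $\varphi_f:[0,1]\to[0,1]$ be the continuous concave function with $\varphi_f(j/q)=E_q(f,j)/q^3$. Then $1-\varphi_f(t)$ is the $F$-signature of the pair $(S_{(x,y,z)},f^t)$; see \cite{BST}. We write $\|t\|$ for the distance from $t$ to the nearest integer. In Section 6 we show:

\begin{corollary}\label{fractal}
The function $\varphi_{g_a}$ is a $2$-fractal. Let $Z_a$ be the set of points near which it is not affine.
\begin{enumerate}
\item[(i)] If $a$ is transcendental over $\FF_2$, then $Z_a=[0,1/2]$.
\item[(ii)] If $m:=[\FF_2(a):\FF_2]$ is finite and $m\geq2$, then $\dim_H Z_a=1-\dfrac{2-\log_23}{m}$.
\item[(iii)] If $a=1$, then $\dim_HZ_a=\log_2\dfrac{1+\sqrt5}{2}$.
\end{enumerate}
\end{corollary}

Section 7 passes from the family to all quartics:

\begin{theorem}\label{generic}
If the coefficients of a quartic form $f$ are algebraically independent over $\FF_2$, then $b_{q,l}(f)=24$ for all odd $l<q/2$. Every nonzero quartic form $f\in S$ satisfies
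\[
\varphi_f(t)\geq 2t+24\sum_{n\geq2}\frac{\|2^{n-1}t\|}{8^n}\qquad(0\leq t\leq 1/2).
\]
Equality holds for the generic quartic, and for $g_a$ with $a$ transcendental.
\end{theorem}

\section{Preliminaries}

Jordan types do not change under field extension, so we assume that $k$ is algebraically closed. In this section $f$ is a form that defines a smooth plane curve $C$, and $R:=S/(f)$. All $R$-modules are finitely generated and graded.

We denote by $F$ the Frobenius functor of $S$. It is exact by Kunz's theorem, and it multiplies lengths by $8$. We denote by $F^*$ the Frobenius pull-back on $C$, which is exact because $C$ is smooth. For a vector bundle $\cV$ on $C$, put $\Gamma(\cV):=\bigoplus_iH^0(C,\cV(i))$. Note that $\Gamma(\cO)=R$. For forms $u_i$ without a common zero on $C$, the bundle $\Syz(u_1,u_2,u_3)$ is the kernel of $\bigoplus\cO(-\deg u_i)\to\cO$.

\begin{fact}\label{schanuel}
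Every module over $k[T]/(T^Q)$ is a direct sum of cyclic modules, with uniquely determined multiplicities. Let $0\to U\to G\to V\to0$ be exact with $G$ free, and let $0<l<Q$. By Schanuel's lemma, $U$ has as many summands of length $l$ as $V$ has of length $Q-l$.
\end{fact}

Let $M$ be an $R$-module and $Q=2^e$. Then $F^eM$ is a module over $k[T]/(T^Q)$, where $T$ acts as $f$. For $0<l<Q$, let $\beta^e_l(M)$ be the number of its cyclic summands of length $l$.

\begin{lemma}\label{modules}
The following hold.
\begin{enumerate}
\item[(i)] Let $0\to M'\to G\to M\to0$ be an exact sequence of $R$-modules. Suppose that $G$ is free, or that $G=R/(u_1,u_2)$ for a regular sequence of forms $u_1,u_2,f$. Then $\beta^e_l(M')=\beta^e_{Q-l}(M)$.
\item[(ii)] If $l<Q/2$, then $\beta^e_l(M)=\beta^{e-1}_l(FM/fFM)$.
\item[(iii)] If $M$ has finite length, then $\beta^1_1(M)=2\,\ell(FM/fFM)-8\,\ell(M)$.
\end{enumerate}
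\end{lemma}

\begin{proof}
(i) The form $f$ is a nonzerodivisor on the graded rings $S$ and $S/(u_1^Q,u_2^Q)$, so these rings are free over $k[T]$. Hence $F^eG$ is free over $k[T]/(T^Q)$. Apply the exact functor $F^e$ and Fact \ref{schanuel}.

(ii) We have $F^{e-1}(FM/fFM)=F^eM/T^{Q/2}F^eM$. Reduction modulo $T^{Q/2}$ preserves the number of summands of each length less than $Q/2$.

(iii) Suppose that $FM$ has $c_1$ blocks of length one and $c_2$ of length two. Then $c_1+c_2=\ell(FM/fFM)$ and $c_1+2c_2=8\,\ell(M)$.
\end{proof}

We now keep only the odd lengths. Let $w$ be a binary word with $e-1$ letters, and let $j$ be the integer it represents. Put
\[
B(M;w):=\beta^e_{2j+1}(M),\qquad B(\cV;w):=B(\Gamma(\cV);w).
\]
The empty word $\emptyset$ corresponds to $e=1$. Replacing $l$ by $Q-l$ replaces $w$ by its complement $\overline w$, in which $0$ and $1$ are exchanged. The function $B(\cV;w)$ is additive in $\cV$, is unchanged by twisting, and vanishes on the line bundles $\cO(i)$.

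\begin{lemma}\label{bundles}
The following hold for every word $w$.
\begin{enumerate}
\item[(i)] Let $G_1\to G_0\to M\to 0$ be a free presentation over $R$, and let $\cV$ be the kernel of $\widetilde G_1\to\widetilde G_0$. Then $B(M;w)=B(\cV;w)$.
\item[(ii)] Let $0\to\cW\to\cG\to\cV\to0$ be exact, where $\cG$ is a sum of line bundles $\cO(i)$ and $\Gamma(\cG)\to\Gamma(\cV)$ is onto. Then $B(\cV;w)=B(\cW;\overline w)$.
\item[(iii)] For every vector bundle $\cV$ one has $B(\cV;0w)=B(F^*\cV;w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The kernel of $G_1\to G_0$ is $\Gamma(\cV)$, so (i) follows from two applications of Lemma \ref{modules}(i). One application gives (ii).

For (iii), take a free presentation of $\Gamma(\cV^\vee)$ and dualize it. This exhibits $\cV$ as the kernel attached to a presentation of some module $M$. The module $FM/fFM$ is presented by the matrix with squared entries, and the corresponding kernel is $F^*\cV$. Now use (i) and Lemma \ref{modules}(ii).
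\end{proof}

\begin{lemma}\label{three}
Let $\cV$ be a bundle of rank two with $\det\cV\cong\cO(2)$, and let $s_1,s_2,s_3$ be sections of $\cV$. Suppose that the quadrics $u_1:=s_2\wedge s_3$, $u_2:=s_1\wedge s_3$ and $u_3:=s_1\wedge s_2$ have no common zero on $C$. Then $\cV\cong\Syz(u_1,u_2,u_3)(4)$.
\end{lemma}

\begin{proof}
The $s_i$ span every fibre, so $v\mapsto(v\wedge s_i)_i$ embeds $\cV$ as a subbundle of $\cO(2)^3$. Since $\sum u_is_i=0$, the image lies in $\Syz(u_1,u_2,u_3)(4)$. Both are subbundles of rank two, so they agree.
\end{proof}

From now on $f$ is a quartic. Then $C$ has genus three and $\omega_C=\cO(1)$. For a regular sequence $u=(u_1,u_2,u_3)$ of quadrics, put $\cX(u):=\Syz(u_1,u_2,u_3)(3)$. This bundle has trivial determinant. The ring $S/(u)$ has length $8$ and top degree $3$, so it is an $R$-module, and we can write $f=u_1v_1+u_2v_2+u_3v_3$ with quadrics $v_i$.

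\begin{lemma}\label{nets}
With this notation, the following hold.
\begin{enumerate}
\item[(i)] $H^0(\cX(u))=0$, and $\cX(u)(1)$ is globally generated.
\item[(ii)] If $u':=(u_1,u_2,v_3)$ is a regular sequence, then $B(\cX(u);w)=B(\cX(u');\overline w)$.
\item[(iii)] If $H^0(F^*\cX(u))=0$, then $\ell(R/(u_1^2,u_2^2,u_3^2))=44$ and $B(\cX(u);\emptyset)=24$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $R_3=S_3$, and a regular sequence of quadrics has no linear relation. The Koszul relations generate $\cX(u)(1)$.

(ii) Modulo $(u_1,u_2)$ the form $f$ is the product of the nonzerodivisors $u_3$ and $v_3$. This gives the exact sequence
\[
0\longrightarrow (S/(u'))(-2)\longrightarrow R/(u_1,u_2)\longrightarrow S/(u)\longrightarrow0.
\]
Apply Lemma \ref{modules}(i) and Lemma \ref{bundles}(i).

(iii) Put $N:=R/(u_1^2,u_2^2,u_3^2)$, and note that $F^*\cX(u)=\Syz(u_1^2,u_2^2,u_3^2)(6)$. The space $N_7$ embeds in $H^1(F^*\cX(u)(1))$, which is dual to $H^0(F^*\cX(u))=0$. There are no relations on the $u_i^2$ in degrees $i\leq6$, so $\dim N_i=\dim R_i-3\dim R_{i-4}$ in those degrees. Thus the Hilbert function of $N$ is $1,3,6,10,11,9,4$, with sum $44$. Lemma \ref{modules}(iii) gives $B(\cX(u);\emptyset)=88-64=24$.
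\end{proof}

\section{A line of bundles on the quartic}

In Sections 3--5 we take $f=g:=g_a$. Its partial derivatives are
\[
g_x=yz^2+x^2z,\qquad g_y=xz^2+y^2z,\qquad g_z=x^3+y^3.
\]
Their common zeros are $(0:0:1)$, $(\rho:\rho^2:1)$ and $(\rho:1:0)$ with $\rho^3=1$. There $g$ takes the values $1$, $a$ and $a\rho^2$. So $C$ is smooth.

For $\mu,\tau\in k$, put $h_\tau:=xyz^2+(x^3+y^3)z+\tau x^2y^2$ and
\[
\cX_\mu:=\cX(x^2,y^2,z^2+\mu xy),\qquad \cY_\tau:=\Syz(x^4,y^4,h_\tau)(7).
\]
Modulo $(x^2,y^2)$ we have $g\equiv(z^2+\mu xy)(z^2+(\mu+1)xy)$. Hence Lemma \ref{nets}(ii) gives
\begin{equation}\label{eq:reflect}
B(\cX_\mu;w)=B(\cX_{\mu+1};\overline w).
\end{equation}
On $C$ we have $z^4+\mu^2x^2y^2=h_{\mu^2+a}$. Hence
\begin{equation}\label{eq:frob}
F^*\cX_\mu=\cY_{\mu^2+a}(-1).
\end{equation}
We identify $\det\cY_\tau$ with $\cO(2)$ through the cross product: $s\times s'=(s\wedge s')\,(x^4,y^4,h_\tau)$.

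\begin{lemma}\label{rows}
Put $\sigma:=\tau^2+a$. The rows $s_1,s_2,s_3$ of the matrix
\[
\Sigma:=\begin{pmatrix}
g_y& z^3+(\tau+1)xyz+\sigma x^3& g_x+\tau xy^2\\
z^3+(\tau+1)xyz+\sigma y^3& g_x& g_y+\tau x^2y\\
g_x+\tau xy^2& g_y+\tau x^2y& g_z
\end{pmatrix}
\]
are sections of $\cY_\tau$, and
\[
s_1\wedge s_3=\sigma x^2,\qquad s_2\wedge s_3=\sigma y^2,\qquad s_1\wedge s_2=\sigma(z^2+\tau xy).
\]
\end{lemma}

\begin{proof}
Expanding the products gives
\begin{align*}
(g_y+\tau x^2y)h_\tau&=x^2yz^4+x^4z^3+x^3y^2z^2+y^5z^2+\tau x^5yz+\tau^2x^4y^3,\\
g_zh_\tau&=x^4(g_x+\tau xy^2)+y^4(g_y+\tau x^2y).
\end{align*}
Using these and the symmetry $x\leftrightarrow y$, we get
\[
\Sigma\cdot(x^4,y^4,h_\tau)^\top=(xy^2g,\ x^2yg,\ 0)^\top.
\]
So the rows are relations on $C$. The first components of $s_2\times s_3$ and $s_1\times s_2$ are, respectively,
\begin{align*}
g_xg_z+(g_y+\tau x^2y)^2&=x^2g+\sigma y^2\cdot x^4,\\
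(z^3+(\tau+1)xyz+\sigma x^3)(g_y+\tau x^2y)+(g_x+\tau xy^2)g_x&=xzg+\sigma(z^2+\tau xy)\cdot x^4.
\end{align*}
This gives two of the three formulas. The remaining one follows by symmetry.
\end{proof}

\begin{proposition}\label{stable}
If $\tau^2\neq a$, then $\cY_\tau\cong\cX_\tau(1)$.
\end{proposition}

\begin{proof}
Combine Lemma \ref{rows} with Lemma \ref{three}.
\end{proof}

Thus Frobenius moves along the line of bundles $\cX_\mu$ by $\mu\mapsto\mu^2+a$, except at one point. A line of bundles with a similar property on a curve of genus two was found by Laszlo \cite{La}.

\section{The unstable member}

In this section $\tau^2=a$ and $\cY:=\cY_\tau$. Put $c:=z^3+xyz+ay^3$. The four cubics $g_x,g_y,g_z,c$ also occur in \cite[Proposition 3.3]{TY}, where, together with $g$, they generate an apolar ideal.

\begin{lemma}\label{theta}
There is a line bundle $\cL$ with $\cL^2\cong\cO(3)$, and there is an exact sequence
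\begin{equation}\label{eq:ext}
0\longrightarrow\cL\longrightarrow\cY\longrightarrow\cL(-1)\longrightarrow0.
\end{equation}
One has $H^0(\cL(-1))=0$. The module $\Gamma(\cL)$ is generated by four sections of $\cL$ whose squares are $g_y,g_x,g_z$ and $c$.
\end{lemma}

\begin{proof}
Here $\sigma=0$. So $\Sigma$ is symmetric, and by Lemma \ref{rows} it has rank at most one along $C$. Its diagonal entries have no common zero on $C$, so the rank is exactly one. Hence $s_1,s_2,s_3$ generate a line subbundle $\cL\subset\cY$. The symmetric form $\Sigma:\cO^3\times\cO^3\to\cO(3)$ factors through $\cO^3\to\cL$. It induces an isomorphism $\cL^2\cong\cO(3)$ under which $s_is_j=\Sigma_{ij}$. The quotient $\cY/\cL$ is $\cO(2)\otimes\cL^{-1}\cong\cL(-1)$.

The identity
\[
g_zc=(z^3+(\tau+1)xyz+\tau y^3)^2+(z^2+xy)g
\]
shows that the rational section $s_4:=(z^3+(\tau+1)xyz+\tau y^3)/s_3$ of $\cL$ has square $c$. So $s_4$ is regular. The four cubics are linearly independent. Since $\deg\cL=6$, we have $h^0(\cL)=4$, and $s_1,\dots,s_4$ is a basis.

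Suppose that $0\neq s\in H^0(\cL(-1))$. Then $s^2$ is a nonzero linear form $\lambda$, and $\lambda x^2=(sx)^2$ lies in the span of the four cubics. The monomials $yz^2$, $xz^2$ and $z^3$ occur only in $g_x$, $g_y$ and $c$, respectively. None of them occurs in $\lambda x^2$. Thus $\lambda x^2$ is a multiple of $x^3+y^3$, which is impossible.

Therefore $H^0(\cL(-1))=0$, and $H^1(\cL(-1))=0$ by Riemann--Roch. So $\cL$ is $0$-regular, and its negative twists have no sections. It follows that $\Gamma(\cL)$ is generated in degree zero.
\end{proof}

\begin{corollary}\label{24}
For every $\mu\in k$ one has $H^0(F^*\cX_\mu)=0$ and $B(\cX_\mu;\emptyset)=24$.
\end{corollary}

\begin{proof}
By \eqref{eq:frob} and Proposition \ref{stable}, the bundle $F^*\cX_\mu$ is either $\cX_{\mu^2+a}$ or $\cY(-1)$. The first has no sections by Lemma \ref{nets}(i), and the second has none by Lemma \ref{theta}. Now apply Lemma \ref{nets}(iii).
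\end{proof}

The next lemma uses a Pfaffian representation of $g$; see \cite{Be} for such representations in general.

\begin{lemma}\label{pfaff}
Let $\cE$ be the kernel of $(g_y,g_x,g_z,c):\cO^4\to\cO(3)$. Then $\cE\cong(\cX_1\oplus\cO)(-1)$ and $\Ext^1(\cE(-2),\cE)=0$.
\end{lemma}

\begin{proof}
Put $v_1:=xz+ay^2$, $v_2:=yz$ and $v_3:=z^2+xy$, so that $g=x^2v_1+y^2v_2+z^2v_3$. Consider the alternating matrices
\[
P:=\begin{pmatrix}0&z^2&y^2&v_1\\ z^2&0&x^2&v_2\\ y^2&x^2&0&v_3\\ v_1&v_2&v_3&0\end{pmatrix},\qquad
P':=\begin{pmatrix}0&v_3&v_2&x^2\\ v_3&0&v_1&y^2\\ v_2&v_1&0&z^2\\ x^2&y^2&z^2&0\end{pmatrix}.
\]
Both have Pfaffian $g$, and $PP'=g\cdot\mathrm{Id}$. Both have rank exactly two at every point of $C$. For $\xi:=(y,x,z,0)^\top$ we have $P\xi=(g_y,g_x,g_z,c)^\top$.

Let $\cK\subset\cO^4$ be the kernel of $P$. As $P$ is alternating, $\cE$ contains both $\cK$ and the line bundle $\cO(-1)$ spanned by $\xi$. The vector $P\xi$ vanishes nowhere on $C$, so these two subbundles are independent in every fibre. Hence $\cE=\cK\oplus\cO(-1)$.

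The columns $p_1,\dots,p_4$ of $P'$ are sections of $\cK(2)$. The Pl\"ucker relations
\[
P'_{ri}P'_{sj}+P'_{si}P'_{rj}=P'_{ij}P'_{rs}
\]
hold on $C$. They give an isomorphism $\det(\cK(2))\cong\cO(2)$ under which $p_i\wedge p_j=P'_{ij}$. The wedges of $p_1,p_2,p_4$ are therefore $x^2$, $y^2$ and $z^2+xy$. By Lemma \ref{three}, $\cK\cong\cX_1(-1)$.

By Serre duality, $\Ext^1(\cE(-2),\cE)$ is dual to $\Hom(\cE(1),\cE)$. We use Lemma \ref{nets}(i). The group $\Hom(\cX_1(1),\cX_1)$ vanishes, because the source is globally generated and the target has no sections. Since $\cX_1$ is self-dual, the other three components of $\Hom(\cE(1),\cE)$ are $H^0(\cX_1(-1))$, twice, and $H^0(\cO(-1))$. These vanish too.
\end{proof}

\begin{proposition}\label{unstable}
For every word $w$,
\[
B(\cY;\emptyset)=40,\qquad B(\cY;0w)=0,\qquad B(\cY;1w)=2B(\cX_0;w).
\]
\end{proposition}

\begin{proof}
The pull-back of \eqref{eq:ext} is an extension of $\cO(1)$ by $\cO(3)$. It splits, because $H^1(\cO(2))=0$. So $F^*\cY\cong\cO(3)\oplus\cO(1)$, and Lemma \ref{bundles}(iii) gives $B(\cY;0w)=0$.

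Put $N:=R/(x^4,y^4,h_\tau)$. Choose $\mu$ with $\mu^2+a=\tau$. Then $\ell(N)=44$ by Corollary \ref{24} and Lemma \ref{nets}(iii). The splitting of $F^*\cY$ gives the resolution
\[
0\longrightarrow R(-11)\oplus R(-13)\longrightarrow R(-8)^3\longrightarrow R\longrightarrow FN/gFN\longrightarrow0.
\]
So $FN/gFN$ has Hilbert series $(1-t^4)(1-3t^8+t^{11}+t^{13})/(1-t)^3$, whose value at $t=1$ is $196$. By Lemma \ref{bundles}(i) and Lemma \ref{modules}(iii),
\[
B(\cY;\emptyset)=2\cdot196-8\cdot44=40.
\]

It remains to treat the word $1w$. Let $\cN$ be the kernel of $(s_1,\dots,s_4):\cO^4\to\cL$. By Lemma \ref{theta}, $F^*\cN=\cE$. Since $H^1(\cL(1))=0$, the four generators of $\Gamma(\cL(-1))$ lift to sections of $\cY(1)$. We obtain a map $\cO^4\oplus\cO(-1)^4\to\cY$ that is onto after applying $\Gamma$. By the snake lemma, its kernel $\cW$ sits in an exact sequence
\[
0\longrightarrow\cN\longrightarrow\cW\longrightarrow\cN(-1)\longrightarrow0.
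\]
Thus $F^*\cW$ is an extension of $\cE(-2)$ by $\cE$. By Lemma \ref{pfaff},
\[
F^*\cW\cong\cX_1(-1)\oplus\cX_1(-3)\oplus\cO(-1)\oplus\cO(-3).
\]
Lemma \ref{bundles} and \eqref{eq:reflect} now give
\[
B(\cY;1w)=B(\cW;0\overline w)=B(F^*\cW;\overline w)=2B(\cX_1;\overline w)=2B(\cX_0;w).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}

Write $B_\mu(w):=B(\cX_\mu;w)$. By Corollary \ref{24}, $B_\mu(\emptyset)=24$.

\begin{lemma}\label{step}
Let $d\in\{0,1\}$ and $\overline d:=d+1$. Put $\mu':=\mu^2+a$ and $\mu'':=\mu'^2+a$.
\begin{enumerate}
\item[(i)] If $\mu''\neq d$, then $B_\mu(dw)=B_{\mu'}(w)$.
\item[(ii)] If $\mu''=d$, then $B_\mu(d)=40$, $B_\mu(ddw)=0$ and $B_\mu(d\,\overline d\,w)=2B_{\mu''}(w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
First let $d=0$. By Lemma \ref{bundles}(iii) and \eqref{eq:frob}, $B_\mu(0w)=B(\cY_{\mu'};w)$. If $\mu''\neq0$, apply Proposition \ref{stable}. If $\mu''=0$, apply Proposition \ref{unstable}.

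Replacing $\mu$ by $\mu+1$ adds $1$ to both $\mu'$ and $\mu''$. So the case $d=1$ follows from the case $d=0$ by \eqref{eq:reflect}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have $S/(x^q,y^q,z^q)=F^{n-1}\bigl(S/(x^2,y^2,z^2)\bigr)$. Hence, by Lemma \ref{bundles}(i),
\[
b_{q,l}(g_a)=B_{\Theta_0}(w_1\cdots w_r).
\]
We evaluate this from left to right. Suppose that we have reached $B_{\Theta_{i-1}}(w_i\cdots w_r)$, where $i-1$ is not resonant. Apply Lemma \ref{step} with $\mu=\Theta_{i-1}$, so that $\mu'=\Theta_i$ and $\mu''=\Theta_{i+1}$.

If $i$ is not resonant, we pass to $B_{\Theta_i}(w_{i+1}\cdots w_r)$. If $i$ is resonant and $i=r$, we stop with the value $40$. If $i$ is resonant, $i<r$ and $w_{i+1}=w_i$, we stop with the value $0$. In the remaining case we pass to $2B_{\Theta_{i+1}}(w_{i+2}\cdots w_r)$, and $i+1$ is not resonant by definition. If the word is exhausted without stopping, the last factor is $24$.
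\end{proof}

\begin{corollary}\label{explicit}
Keep the notation of Theorem \ref{main}, and let $a$ be algebraic of degree $m$ over $\FF_2$.
\begin{enumerate}
\item[(i)] Suppose that $m\geq2$, and put $\epsilon_j:=j\cdot\Tr_{\FF_2(a)/\FF_2}(a)\in\FF_2$. Then
\[
b_{q,l}(g_a)=\kappa\prod_{1\leq j\leq r/m}\gamma_j,\qquad
\gamma_j=\begin{cases}1&\text{if } w_{jm-1}\neq\epsilon_j,\\ 2&\text{if } w_{jm-1}=\epsilon_j\neq w_{jm},\\ 0&\text{if } w_{jm-1}=\epsilon_j=w_{jm}.\end{cases}
\]
Here $\kappa=40$ if $m\mid r+1$ and $w_r=\epsilon_{(r+1)/m}$, and $\kappa=24$ otherwise.
\item[(ii)] Suppose that $a=1$, and put $w'_i:=w_i+i+1\in\FF_2$. If $w'$ is a concatenation of copies of $1$ and $s$ copies of $00$, then $b_{q,l}(g_1)=24\cdot2^s$. If $w'$ is such a concatenation followed by one $0$, then $b_{q,l}(g_1)=40\cdot2^s$. Otherwise $b_{q,l}(g_1)=0$.
\end{enumerate}
\end{corollary}

\begin{proof}
We have $\Theta_i^2+\Theta_i=a^{2^i}+a$. So $\Theta_i\in\FF_2$ if and only if $m\mid i$, and $\Theta_{jm}=\epsilon_j$. For $m\geq2$, only the positions $jm-1$ can be resonant, and no two of them are adjacent. For $a=1$, the equality $w_i=\Theta_{i+1}$ means that $w'_i=0$, and $w_{i+1}=w_i$ means that $w'_{i+1}\neq w'_i$.
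\end{proof}

\begin{example}
For $q=16$ the odd multiplicities are as follows.
\[
\begin{array}{l|cccc}
& l=1& l=3& l=5& l=7\\ \hline
a=1& 0&48&24&40\\
m=2& 24&24&48&0\\
m=3,\ \Tr a=0& 40&24&40&24\\
m=3,\ \Tr a=1& 24&40&24&40\\
m\geq4\text{ or $a$ transcendental}& 24&24&24&24
\end{array}
\]
\end{example}

\section{An application to the $F$-signature function}

Let $w$ be a word with $n-2$ letters that represents the integer $j$. Put
\[
I_w:=[\,j/2^{n-1},\,(j+1)/2^{n-1}\,]\subset[0,1/2].
\]
Its midpoint is $l/q$, where $l=2j+1$. By \eqref{eq:E},
\[
2E_q(f,l)-E_q(f,l-1)-E_q(f,l+1)=b_{q,l}(f).
\]
So at the midpoint of $I_w$, the graph of $\varphi_f$ lies at height $b_{q,l}(f)/(2q^3)$ above the chord. For a quartic $f$ we have $\varphi_f(0)=0$ and $\varphi_f=1$ on $[1/2,1]$. Therefore
\begin{equation}\label{eq:series}
\varphi_f(t)=2t+\sum_{n\geq2}\frac{b_{2^n,\,2\lfloor2^{n-1}t\rfloor+1}(f)}{8^n}\,\|2^{n-1}t\|\qquad(0\leq t\leq1/2).
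\end{equation}
With Theorem \ref{main}, this is an explicit formula for $\varphi_{g_a}$.

Following \cite{MT1}, a function $\varphi$ on the dyadic rationals in $[0,1]$ is a \emph{$2$-fractal} if the functions $t\mapsto\varphi((t+j)/2^e)$, for $e\geq0$ and $0\leq j<2^e$, span a finite-dimensional space.

\begin{proof}[Proof of Corollary \ref{fractal}]
Restrict $\varphi_{g_a}$ to $I_w$ and rescale the interval. Modulo affine functions, the result depends linearly on the function $v\mapsto 8^{-|w|}B_0(wv)$, where $|w|$ is the length of $w$. By Lemma \ref{step}, this function is a scalar multiple of $v\mapsto B_{\Theta_i}(v)$ for some $i$, of $v\mapsto B(\cY;v)$, or of $v\mapsto B(\cY;\overline v)$. If $a$ is algebraic, there are only finitely many distinct $\Theta_i$. If $a$ is transcendental, all the $B_{\Theta_i}$ are the constant $24$. In both cases $\varphi_{g_a}$ is a $2$-fractal.

By concavity, $\varphi_{g_a}$ is affine on $I_w$ if and only if $B_0(w)=0$. Let $K$ be the set of points $\sum_{i\geq1}w_i2^{-i-1}$ for which $B_0(w_1\cdots w_r)\neq0$ for all $r$. Then $K\subset Z_a\subset[0,1/2]$, and $Z_a\setminus K$ consists of dyadic rationals. This proves (i), and it reduces (ii) and (iii) to computing $\dim_HK$.

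Let $m\geq2$. By Corollary \ref{explicit}(i), each successive block of $m$ digits can be chosen in exactly $3\cdot2^{m-2}$ ways, independently of the other blocks. The obvious covers and the uniform measure give $\dim_HK=\log_2(3\cdot2^{m-2})/m$.

Let $a=1$. Changing every other digit permutes the dyadic intervals of each length, so it preserves Hausdorff dimension. By Corollary \ref{explicit}(ii), it turns $K$ into the self-similar set of infinite concatenations of $1$ and $00$. The dimension $\delta$ of that set satisfies $2^{-\delta}+4^{-\delta}=1$.
\end{proof}

\section{The generic quartic}

\begin{proof}[Proof of Theorem \ref{generic}]
Let $k$ be the algebraic closure of $\FF_2(a)$, with $a$ transcendental. Let $A$ be the local ring, at the point $g_a$, of the affine space of quartic forms over $k$. Let $f\in A[x,y,z]$ be the universal quartic. It defines a smooth family of curves over $A$. We compute all values of $B$ on the geometric generic fibre.

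Put $\mathcal T:=\{\Theta_i,\ \Theta_i+1: i\geq0\}$. This set is stable under $\mu\mapsto\mu+1$ and $\mu\mapsto\mu^2+a$. For $\mu\in\mathcal T$, the element $\tau:=\mu^2+a$ satisfies $\tau^2\neq a$. Call a triple $u$ of quadrics over $A$ \emph{admissible} if it reduces to $(x^2,y^2,z^2+\mu xy)$ for some $\mu\in\mathcal T$. Such a triple is a regular sequence on the generic fibre. We show by induction on the length of $w$ that $B(\cX(u);w)=24$ for every admissible $u$.

Consider the bundle $\cV:=\Syz(u_1^2,u_2^2,u_3^2)(7)$ on the family. Its special fibre is $\cY_\tau$, and $H^1(\cY_\tau)$ is dual to $H^0(\cY_\tau(-1))=0$. By cohomology and base change, the three sections of Lemma \ref{rows} lift to $\cV$. Their wedges, divided by $\tau^2+a$ and suitably ordered, form an admissible triple $u^+$. By Lemma \ref{three}, $F^*\cX(u)\cong\cX(u^+)$ on the generic fibre. Lemma \ref{nets} and Lemma \ref{bundles}(iii) give
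\[
B(\cX(u);\emptyset)=24,\qquad B(\cX(u);0w)=B(\cX(u^+);w).
\]

The map $(v_1,v_2,v_3)\mapsto\sum u_iv_i$ from triples of quadrics to quartics is onto over $k$, and hence split onto over $A$. So we can write $f=\sum u_iv_i$ with $v_3$ reducing to $z^2+(\mu+1)xy$. The triple $u':=(u_1,u_2,v_3)$ is admissible, and $B(\cX(u);1w)=B(\cX(u');0\overline w)$ by Lemma \ref{nets}(ii). This completes the induction.

Taking $u=(x^2,y^2,z^2)$, we get $b_{q,l}(f)=24$ for all odd $l<q/2$. The matrix of multiplication by $f^j$ has entries that are polynomials over $\FF_2$ in the coefficients of $f$. Its rank is therefore the same for all quartics with algebraically independent coefficients, and it can only drop for any other quartic. The remaining assertions follow from \eqref{eq:series} and Theorem \ref{main}.
\end{proof}

\section{Concluding remarks}

\begin{remark}
The case $l=1$ of Theorem \ref{main} recovers Monsky's theorem \cite{Mo}. Let $a$ be algebraic and write $a=\lambda^2+\lambda$. Then $\Theta_i=\lambda^{2^i}+\lambda$, which first vanishes, for $i>0$, at $M:=[\FF_2(\lambda):\FF_2]$. Hence $b_{q,1}$ equals $24$ for $2\leq n\leq M$, equals $40$ for $n=M+1$, and vanishes afterwards. By \eqref{eq:series}, the Hilbert--Kunz multiplicity is $\varphi_{g_a}'(0)=3+4^{-M}$.
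\end{remark}

\begin{remark}
Let $2\leq m<\infty$. Each $\gamma_j$ in Corollary \ref{explicit} has average $1$. So the total number of odd blocks is $32\cdot2^{n-2}$ if $m\mid n-1$, and $24\cdot2^{n-2}$ otherwise. This agrees with the totals of Truong and Yen. Inserted in \cite[Proposition 2.2]{TY}, it gives the $F$-signature
\[
\frac{11}{28}-\frac1{4(2^{3m}-1)}
\]
for $uv+g_a$, as predicted in \cite{ASS}.
\end{remark}

\begin{remark}
Let $k$ be perfect and let $f$ be a nonzero quartic form. By \cite[Proposition 2.1]{TY}, the $F$-signature of $k[[x,y,z,u,v]]/(uv+f)$ is $2-2\int_0^1\varphi_f$. Theorem \ref{generic} gives $\int_0^1\varphi_f\geq45/56$. So $11/28$ is the largest $F$-signature of such a hypersurface, over all ternary quartics in characteristic two.
\end{remark}

\end{document}
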